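# Characterization of Arbitrary Information Channels for Stochastic Stability of Linear Systems, and Stabilization without a Feedback Link

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stabilization of an unstable multi-dimensional linear system driven by Gaussian noise over a noisy finite-alphabet channel is studied, and three results are obtained.

First, for a channel with feedback and arbitrary memory, the best achievable tail of the logarithm of the state is shown to match that of an *information backlog*, up to constants and an arbitrarily small change of rate. Neither stationarity nor information stability is assumed. This gives a general formula for the stabilization threshold, which can be zero when the Shannon capacity is positive.

Second, for a class of stationary channels containing the indecomposable finite-state channels, the state can be made asymptotically mean stationary if and only if the feedback capacity strictly exceeds the sum of the logarithms of the pole magnitudes. This threshold is attained without a feedback link.

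Third, over every discrete memoryless channel with positive transition probabilities, removing the feedback link does not change the threshold for any moment of the state. In particular, for scalar systems, second moment stability under Gaussian noise and without feedback is characterized by the feedback anytime capacity.

## I. Problem Formulation

We consider the system

$$x_{t+1}=Ax_t+Bu_t+d_t,\qquad t\ge 0, \tag{1}$$

with state $x_t\in\mathbb R^N$ and control $u_t$. The pair $(A,B)$ is controllable, and every eigenvalue of $A$ has magnitude at least $1$. The Jordan form of $A$ is arbitrary. The noise $\{d_t\}$ is i.i.d. zero-mean Gaussian with a nonsingular covariance. The initial state $x_0$ is Gaussian (possibly constant) and independent of the noise.

Logarithms are to base 2, $\|\cdot\|$ is the maximum norm, and
$$R_A:=\log|\det A|.$$

An encoder observes the state and is connected to the controller by a channel. The encoder and the controller share a random *seed*, independent of $x_0$ and the noise.

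**Definition 1.1.** A *channel* consists of finite alphabets $\mathcal M$, $\mathcal Y$ and kernels $W_t(y_t|q_{[0,t]},y_{[0,t-1]})$. Given the inputs $q_{[0,t]}$ and the earlier outputs, the output $y_t$ has this law and is independent of $x_0$, the noise and the seed. A *discrete memoryless channel* (DMC) has $W_t=W(y_t|q_t)$. It is *positive* if all entries of $W$ are positive.

**Definition 1.2.** In every policy, $u_t$ is a function of the seed and $y_{[0,t]}$.

- In a policy *with feedback*, $q_t$ is a function of the seed, $x_{[0,t]}$ and $y_{[0,t-1]}$.
- In a policy *without feedback*, $q_t$ is a function of the seed and $x_{[0,t]}$ only. The encoder is told neither the channel outputs nor the controls.

We ask for which channels $\{x_t\}$ can be made bounded in probability (tight), asymptotically mean stationary (AMS), or $\eta$-*moment stable*, meaning that $\sup_tE\|x_t\|^\eta<\infty$.

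After a review of the literature, Section II treats arbitrary channels, Section III treats the AMS property, and Section IV treats moments. The proofs are in Section V, and Section VI concludes. The appendix collects the facts on ergodic processes and queues that we use.

### A. Literature Review

Over a noiseless channel, $R_A$ is the critical rate [2], [3], [4]. Over a noisy channel the answer depends on the notion of stability. For bounded noise, Sahai and Mitter [5] showed that moment stability is governed by the feedback anytime capacity. Matveev and Savkin [6] showed that almost sure boundedness is governed by the zero-error feedback capacity.

Both works observe that, when the noise is bounded, the controller can return the channel outputs to the encoder through the plant without error. Under Gaussian noise such signals are misread at a positive rate. Moment results for unbounded noise have accordingly assumed a feedback link [1], [7] or a zero-error side channel [8]. Sukhavasi and Hassibi [9] point out that it is unclear how to stabilize such a system without an assumption of this kind. For the weaker goal of an estimation error that is bounded in probability, Matveev [10] showed that the capacity of a DMC is the boundary.

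Our starting point is the work of Yüksel [1]. It shows that a DMC with feedback and capacity $C>R_A$ can render the state AMS when $A$ is diagonalizable with real eigenvalues. It also shows that $C\ge R_A$ is necessary under an entropy growth condition. See [11] for a converse without that condition, and [12] for Jordan forms over noiseless channels. Three problems are left open in [1]:

- channels that are not information stable;
- the AMS property over channels with memory that do not restart with each block;
- a necessary and sufficient condition for a finite second moment.

For block coding, general capacity formulas are due to Verdú and Han [13] and, with feedback, to Tatikonda and Mitter [14]. Stationary and finite-state channels with feedback are treated in [15], [16]. These results concern a single decoding time, and they do not determine stabilizability (Example 2.1).

We use several known tools: zooming quantizers [1], [3], [4]; random tree codes and the embedding of messages in the disturbance [5]; Schulman's tree codes [18]; subtractive dither [21]; and the methods of Loynes [19] and Borovkov [20].

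### B. Contributions of the Paper

We address the three problems above, the last two without a feedback link. To our knowledge the following results are new.

- Theorem 2.1 characterizes stochastic stabilizability over every channel.
- Theorem 3.2 gives an exact condition for the AMS property over stationary channels with memory, and settles the case of equality.
- Theorem 4.1 shows that, under Gaussian noise, a positive DMC has the same moment thresholds with and without feedback. The main step is to emulate a channel with perfect feedback *exactly in law*, although the encoder is never certain of any past output.

## II. Stochastic Stabilization over an Arbitrary Channel

An *input process* is a sequence of kernels $\pi_t(q_t|q_{[0,t-1]},y_{[0,t-1]})$. Together with the channel it determines the joint law $P$ of the inputs and outputs. Every policy induces an input process.

**Definition 2.1.** For $0\le s\le t$ let

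$$\imath(s,t)=\log\frac{\prod_{r=s}^{t-1}W_r(y_r|q_{[0,r]},y_{[0,r-1]})}{P(y_{[s,t-1]}\,|\,q_{[0,s-1]},y_{[0,s-1]})},$$

with $\imath(t,t)=0$. The *information backlog* at rate $R$ is

$$Q_t(R)=\max_{0\le s\le t}\big[R(t-s)-\imath(s,t)\big].$$

The density $\imath(s,t)$ measures what has been learned by time $t$ about the inputs sent from time $s$ onward. The usual directed information density is $\imath(0,t)$.

**Theorem 2.1.** Consider system (1) over any channel.

a) Let $R<R_A$. There is a constant $\kappa$ such that, under every policy with feedback, the induced input process satisfies
$$P(Q_t(R)>v)\le P(\|x_t\|>M)+\kappa M^N2^{-v}$$
for all $t$ and all $v,M>0$.

b) Let $R>R_A$. For every input process there are a policy with feedback and constants $\kappa,n$ such that
$$P\big(\log\|x_t\|>\kappa(1+v)\big)\le 2\max_{t-2n<s\le t}P(Q_s(R)>v)+\kappa2^{-v}$$
for all $t$ and all $v>0$.

**Proof:** See Section V-B. ∎

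Taking $M=2^{v/(2N)}$ in part a) gives an inequality of the same form as part b), in the opposite direction. The following is then immediate.

**Corollary 2.1.** Let
$$C^*=\sup\{R:\ \{Q_t(R)\}_{t\ge0}\text{ is tight for some input process}\}.$$
The state can be made bounded in probability with feedback if $R_A<C^*$, and only if $R_A\le C^*$. The same holds when tightness of the state and of the backlog are replaced, respectively, by either of the following pairs of conditions:

- $\sup_tE(\log^+\|x_t\|)^p<\infty$ and $\sup_tE\,Q_t(R)^p<\infty$, for a given $p>0$;
- $\eta$-moment stability for some $\eta>0$, and $\sup_tE\,2^{\epsilon Q_t(R)}<\infty$ for some $\epsilon>0$.

**Example 2.1.** Let the inputs be binary and let $y_t=q_{\lfloor t/2\rfloor}$. This channel is information stable, has capacity $1/2$, and belongs to Class A of [1]. However, $\imath(\lceil t/2\rceil,t)=0$, so $Q_t(R)\ge R\lfloor t/2\rfloor$ and $C^*=0$. If $R_A>0$, part a) shows that $P(\|x_t\|\le M)$ decays exponentially under every policy. Thus a capacity larger than $R_A$ does not by itself give even recurrence.

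## III. Asymptotic Mean Stationarity over Channels with Memory

For any channel define

$$C_{FB}=\limsup_{T\to\infty}\ \max_\pi\ \frac1T\sum_{t<T}I(q_{[0,t]};y_t|y_{[0,t-1]}).$$

**Theorem 3.1.** Consider any channel. Suppose that under some policy with feedback

$$\lim_{M\to\infty}\limsup_{T\to\infty}\frac1T\sum_{t<T}P(\|x_t\|>M)=0. \tag{2}$$

Then $C_{FB}>R_A$, with strict inequality.

**Proof:** See Section V-C. ∎

Condition (2) holds if the state is AMS or bounded in probability. For sufficiency we use the following class of channels, where $\mathsf T$ denotes the shift.

**Definition 3.1.** Let $Z$ be a two-sided stationary process that is ergodic under every power of $\mathsf T$ and independent of $x_0$, the noise and the seed. A channel is *stationary with erasable memory* if, for such a $Z$ and some *idle* input letter, the following hold.

a) $y_t=G(q_t,q_{t-1},\dots;\mathsf T^tZ)$ for a measurable $G$, where the inputs before time $0$ are idle.

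b) For every $\epsilon>0$ there are an integer $n_0$ and a set $E$ with $P(Z\in E)\ge1-\epsilon$ with the following property. If $Z\in E$, the outputs at times $t\ge0$ do not change when finitely many idle inputs before time $-n_0$ are replaced by other letters.

The process $Z$ need not be Markov, and no bound on its rate of mixing is required. The class contains all DMCs, and the finite-input-memory channels of [15] with totally ergodic noise.

It also contains every indecomposable finite-state channel, started from the invariant law of its state under the idle input. To see this, let $Z_t$ consist of independent draws of the output and the next state, one for each state-input pair. Under idle inputs the trajectories from all initial states coalesce almost surely, which gives b).

**Theorem 3.2.** For a stationary channel with erasable memory, the following are equivalent.

1. $C_{FB}>R_A$.
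2. Some policy with feedback makes the state bounded in probability.
3. Some policy with feedback makes the state AMS.
4. Some policy without feedback makes the state coincide, after an almost surely finite time, with a process that is $n$-stationary and $n$-ergodic for some $n$.

**Proof:** See Section V-D. ∎

In particular, $C^*=C_{FB}$ for these channels. For example, the trapdoor channel has feedback capacity $\log\frac{1+\sqrt5}{2}$ [17]. A scalar system with $A=a$ can therefore be made AMS over it, with no feedback link, if and only if $|a|<\frac{1+\sqrt5}{2}$.

## IV. Finite Moments without a Feedback Link

Moments depend on rare events, and a code with optimal reliability may depend on the exact history of the outputs. It is therefore not evident that feedback errors occurring at a positive rate can be tolerated.

**Theorem 4.1.** Consider a positive DMC and any $\eta>0$. Suppose that for some $\theta>1$, system (1) with $\theta A$ in place of $A$ can be made $\eta$-moment stable with feedback. Then system (1) can be made $\eta$-moment stable without feedback.

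**Proof:** See Section V-E. ∎

Since $\theta$ may be arbitrarily close to $1$, the two stabilization thresholds coincide.

For scalar systems the common threshold can be expressed through the *feedback anytime capacity* $C_{\rm any}(\alpha)$ of [5]. This is the supremum of the rates at which a stream of fair bits can be sent, with feedback and a seed, so that for some $\kappa$ and all $t,d$,
$$P(\text{some bit that arrived by time }t-d\text{ is estimated wrongly at time }t)\le\kappa2^{-\alpha d}.$$

**Corollary 4.1.** Let $N=1$ and $A=a$, and let the channel be a positive DMC.

a) If $C_{\rm any}(\alpha)>\log|a|$ for some $\alpha>\eta\log|a|$, then the system can be made $\eta$-moment stable without feedback.

b) If the system can be made $\eta$-moment stable, even with feedback, then $C_{\rm any}(\alpha)\ge\log|a|$ for every $\alpha<\eta\log|a|$.

**Proof:** See Section V-F. ∎

The case $\eta=2$ gives the matching conditions for the second moment asked for in [1].

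**Remark 4.1.** The controller can turn any DMC into a positive one by replacing each output, with a small probability, by a uniform letter. Under i.i.d. inputs, the backlog of a positive DMC is a reflected random walk with bounded steps. Corollary 2.1 and Theorem 4.1 therefore show that, over every DMC with $C>R_A$, some moment of the state can be kept bounded without feedback.

## V. Proofs

Throughout, $\kappa$ denotes a finite constant that does not depend on time and may change from line to line.

### A. Analysis of the Adaptive Quantizer

Write $x_t=\xi_t+\zeta_t$. Here $\xi_t$ solves (1) with zero control, and $\zeta_t=\sum_{s<t}A^{t-1-s}Bu_s$ is known to the controller.

Choose real coordinates in which $A$ is block diagonal, where block $A_i$ has dimension $N_i$ and all its eigenvalues have magnitude $\rho_i$. Fix $\gamma>0$ with $1/\gamma$ an integer. *Frame* $k$ is the interval $[kn,(k+1)n)$, where $n\ge N$ is a large multiple of $1/\gamma$. Put

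$$\beta=2^{\gamma n}\ge4,\qquad \lambda_i=\lceil\gamma^{-1}\log\rho_i\rceil+3,\qquad K_i=\beta^{\lambda_i}.$$

Note that $\lambda_i$ does not depend on $n$. For large $n$, Gelfand's formula gives

$$\|A_i^n\|\le K_i/\beta^2,\qquad \rho_i^n\le K_i\le\rho_i^n\beta^4. \tag{3}$$

We describe a *tracker* for one block and drop the index $i$. Its state is an estimate $\hat\xi_k$ of $\xi_{kn}$ and an integer $j_k\geq0$, both initially zero. Its range is $r_k=L\beta^{j_k}$, where $L$ will be chosen large. The seed supplies i.i.d. dithers $U_k$, uniform on $[-1/K,1/K)^{N_i}$.

A symbol is either *overflow* or an integer vector $z$ with $\|z\|\le K/2+1$. Put $\psi_k(z)=2z/K-U_k$ and $\psi_k(\text{overflow})=0$, so that $\|\psi_k\|\le2$. On receiving the symbol $b_k$, the tracker sets

$$\hat\xi_{k+1}=A^n\big(\hat\xi_k+r_k\psi_k(b_k)\big),\qquad 
j_{k+1}=\begin{cases}j_k+\lambda,& b_k=\text{overflow},\\ (j_k-1)^+,&\text{otherwise.}\end{cases}$$

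The error $e_k=\xi_{kn}-\hat\xi_k$ satisfies

$$e_{k+1}=A^n\big(e_k-r_k\psi_k(b_k)\big)+w_k,\qquad w_k=\sum_{l<n}A^{n-1-l}d_{kn+l}.$$

The *correct* symbol is overflow if $\|e_k\|>r_k$. Otherwise it is the integer vector $z$ nearest to $\frac K2(e_k/r_k+U_k)$, and then $\|e_k-r_k\psi_k(z)\|\le r_k/K$.

We regard the symbols of all blocks together as an element of the group $\mathcal B=\prod_i\mathbb Z_{2K_i}^{N_i}$, reading unused values as overflow. By (3),

$$\log|\mathcal B|\le n(R_A+5\gamma N). \tag{4}$$

Call frame $k$ *good* if $b_k$ is correct in every block and $\|w_k\|\le L/\beta^2$. In each block let $o_k$ be the least integer $o\ge0$ with $\|e_k\|\le\beta^or_k$. Let $V_k$ be the maximum over the blocks of $j_k+(\lambda+1)o_k$. Finally, put

$$c=\max_i(\lambda_i+1)(\lambda_i+3),\qquad \hat g_k=c\big\lceil1+\log(1+\|w_k\|/L)\big\rceil .$$

**Lemma 5.1.** The following hold for every symbol sequence $\{b_k\}$.

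a) $V_{k+1}\le(V_k-1)^++\hat g_k1\{\text{frame }k\text{ is not good}\}$.

b) Let the tracker of block $i$ be run on a second sequence that agrees with $\{b_l\}$ in the frames before $k-D$. Then its estimate of block $i$ of $\xi_{kn}$ has error at most $5L\beta^{V_k+(\lambda_i+2)D}$.

**Proof:** a) Consider one block, and suppose first that the frame is good.

If $o_k=0$, then $\|e_{k+1}\|\le2r_k/\beta^2\le r_{k+1}$. Thus $o_{k+1}=0$ and $j_{k+1}=(j_k-1)^+$.

If $o_k\ge1$, then $\|e_{k+1}\|\le2K\beta^{o_k-2}r_k\le\beta^{o_k-1}r_{k+1}$. Thus $o_k$ falls by at least $1$ while $j_k$ rises by $\lambda$.

In an arbitrary frame,
$$\|e_{k+1}\|\le\beta^{\lambda+o_k}r_k(1+\|w_k\|/L),\qquad r_{k+1}\ge r_k/\beta .$$
Hence $o_{k+1}\le o_k+\lambda+2+\log(1+\|w_k\|/L)$, while $j_{k+1}\le j_k+\lambda$. This proves a).

b) The two trackers agree at frame $k-D$. In a later frame $l$, both ranges are at most $r_{k-D}K^{l-k+D}$. Their estimates at frame $k$ therefore differ by at most $4Dr_{k-D}K^D$. Now use $D\le\beta^D$, $r_{k-D}\le\beta^Dr_k$, and $r_k,\|e_k\|\le L\beta^{V_k}$. ∎

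We record three facts. First, $\hat g_k\le2c$ when $\|w_k\|\le L$. Second, $V_0$ has all exponential moments. Third, for every $z>1$,

$$E\big[z^{\hat g_k}1\{\|w_k\|>L/\beta^2\}\big]\to0\quad\text{as }L\to\infty. \tag{5}$$

*From estimation to control.* Suppose that at time $kn$ the controller has an estimate of $\xi_{kn}$ with error $\varepsilon_k$, where $\varepsilon_0=x_0$. Adding $\zeta_{kn}$ gives an estimate $\hat x$ of $x_{kn}$.

The controller plans controls for the frame that are linear in $\hat x$ and contribute $-A^n\hat x$ to $x_{(k+1)n}$. Even if each planned control is perturbed by a bounded amount, $x_{(k+1)n}-A^n\varepsilon_k-w_k$ is bounded. So for $t$ in frame $k$, omitting terms with negative index,

$$\|x_t\|\le\kappa\Big(1+\|\varepsilon_{k-1}\|+\|\varepsilon_k\|+\sum_{s=(k-1)n}^{t-1}\|d_s\|\Big). \tag{6}$$

*Signalling through the plant.* Fix a control direction $\bar u$ and a linear functional $\phi$ with $\phi(B\bar u)=1$. At time $t+1$ the encoder can compute
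$$\phi(x_{t+1}-Ax_t)=\phi(Bu_t)+\phi(d_t).$$
If $\phi(Bu_t)\in S\mathbb Z$, rounding recovers it unless $|\phi(d_t)|\ge S/2$. We call that event a *misreading* at time $t$. Misreadings are i.i.d., and their probability tends to zero as $S\to\infty$.

### B. Proof of Theorem 2.1

a) Fix $s<t$. Define a measure $\tilde P$ by keeping the system and the policy, but drawing $y_{[s,t-1]}$ from $P(\cdot\,|\,q_{[0,s-1]},y_{[0,s-1]})$ instead of from the channel. The likelihood ratio of $P$ to $\tilde P$ is $2^{\imath(s,t)}$.

Let $s\ge1$. The inputs $q_{[0,s-1]}$ do not depend on $d_{s-1}$. Hence, under $\tilde P$, $d_{s-1}$ is independent of the collection formed by the outputs $y_{[0,t-1]}$, the seed, $x_0$ and the other noise variables. It follows that $x_t$ is the sum of $A^{t-s}d_{s-1}$ and an independent vector. Since the Gaussian density is bounded,

$$\tilde P(\|x_t\|\le M)\le\kappa M^N2^{-R_A(t-s)}.$$

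For $s=0$ the same bound follows by using $d_0$. Therefore

$$P\big(R(t-s)-\imath(s,t)>v,\ \|x_t\|\le M\big)\le2^{R(t-s)-v}\,\kappa M^N2^{-R_A(t-s)}.$$

Summing over $s$ proves a).

b) Choose $\gamma$ with $R_1:=R_A+5\gamma N<R$. With feedback the encoder knows $\zeta_t$, and hence $\xi_t$. It runs the tracker on the correct symbols $b_k$, which do not depend on the channel. By Lemma 5.1, (5) and Lemma 7.1 a), $\sup_kE\,2^{V_k}<\infty$ for large $L$.

The seed assigns independent randomness to every finite word over $\mathcal B$. In frame $k$, the encoder generates its inputs from the kernels $\pi_t$, using the randomness of the word $b_{[0,k]}$. The inputs and outputs then have the law of the given input process.

At time $t=kn$, the controller computes the inputs that each word of length $k$ would have produced with the observed outputs. It selects a word that maximizes $\prod_{r<t}W_r$. Let $k-D_k$ be the first frame in which this word is wrong, with $D_k=0$ if there is none.

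Consider a word that first differs from the true one in frame $k-d$, and put $s=(k-d)n$. Its randomness from time $s$ onward is independent of the true inputs and the outputs. Given these, the mean of its likelihood on $[s,t-1]$ is

$$\sum_{q'_{[s,t-1]}}\ \prod_{r=s}^{t-1}\pi_r(q'_r|q'_{[0,r-1]},y_{[0,r-1]})\,W_r(y_r|q'_{[0,r]},y_{[0,r-1]})=P(y_{[s,t-1]}|q_{[0,s-1]},y_{[0,s-1]}),$$

where $q'_{[0,s-1]}=q_{[0,s-1]}$. By Markov's inequality, this word is at least as likely as the true one with conditional probability at most $2^{-\imath(s,t)}$. By (4) there are at most $2^{R_1nd}$ such words. Thus

$$P(D_k=d,\ Q_{kn}(R)\le v)\le2^{v-(R-R_1)nd}.$$

Summing over $d$ gives $P(D_k>\kappa v,\ Q_{kn}(R)\le v)\le\kappa2^{-v}$.

The controller runs the tracker on the selected word. By Lemma 5.1 b), $\log\|\varepsilon_k\|\le\kappa(1+V_k+D_k)$. Now apply (6). ∎

### C. Proof of Theorem 3.1

Put $I_t=I(q_{[0,t]};y_t|y_{[0,t-1]})$ and $\delta_t=I(d_t;Ax_t+d_t)$. Fix $s$ and an integer $n\ge1$, and let $\mathcal G$ consist of the seed and $x_s$. For $t>s$ put
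$$a_t=h(x_t|\mathcal G,y_{[0,t-1]}),$$
where $h$ is differential entropy.

The vector $x_t$ differs from $w=\sum_{r=s}^{t-1}A^{t-1-r}d_r$ by a function of $(\mathcal G,y_{[0,t-1]})$. Since $w$ is independent of $(\mathcal G,y_{[0,s]})$ and $\mathcal Y$ is finite, $a_t$ is finite. Also $a_{s+1}=h(d_0)$.

By Definition 1.1, $I_t\ge I(x_t;y_t|\mathcal G,y_{[0,t-1]})$. Moreover, $d_t$ is independent of $(x_t,\mathcal G,y_{[0,t]})$. Hence

$$a_{t+1}=h(Ax_t|\mathcal G,y_{[0,t]})+I(d_t;Ax_t+d_t|\mathcal G,y_{[0,t]})\ \ge\ a_t+R_A-I_t+\delta_t. \tag{7}$$

We next bound $a_t$ at $t=s+n+1$. Let $M\geq1$, let $F=\{\|x_t\|>M\}$, and let $p_t=P(F)$. Conditioning on the indicator of $F$ costs at most one bit. Off $F$, the entropy is at most $N\log(2M)$. On $F$, it is at most
$$h(w|F)\le\frac N2\log\frac{2\pi e\,E\|w\|^2}{p_t},\qquad\text{where } E\|w\|^2\le2^{\kappa n}.$$
Thus, with $\kappa$ independent of $s$, $n$ and $M$,

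$$a_{s+n+1}\le N\log(2M)+\kappa(1+np_{s+n+1}). \tag{8}$$

We now bound $\delta_t$ from below. By (2), there is an $M_0$ such that $P(\|x_t\|\le M_0)\ge1/2$ on a set of times of lower density at least $1/2$. There is then an $M_1$ such that $P(\|Ax_t+d_t\|\le M_1)\ge1/4$ at all these times.

Fix eight unit balls at mutual distance greater than $2M_1$. For each $x$, at most one of them contains a point $d$ with $\|Ax+d\|\le M_1$. So for one of the balls, say $O$,
$$P(\|Ax_t+d_t\|\le M_1\,|\,d_t\in O)\le1/8.$$
Each ball has positive Gaussian measure. Pinsker's inequality therefore gives $\delta_t\ge\delta$ at all these times, for a fixed $\delta>0$.

Sum (7) over $s<t\le s+n$, insert (8), and average over $s$. This gives

$$\liminf_{T\to\infty}\frac1T\sum_{t<T}I_t\ \ge\ R_A+\frac\delta2-\frac{\kappa+N\log M}{n}-\kappa\limsup_{T\to\infty}\frac1T\sum_{t<T}p_t.$$

Let $n\to\infty$ and then $M\to\infty$. ∎

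### D. Proof of Theorem 3.2

Statement 4 implies 2 and 3 (see the appendix). Each of these implies 1 by Theorem 3.1. It remains to show that 1 implies 4. We first need a block code.

**Lemma 5.2.** Let $0<R<C_{FB}$ and $\epsilon>0$. For all large $n$, and for any number of messages up to $2^{nR}$, there is a block code with feedback of length $n$ whose average error probability from an idle start is at most $\epsilon$.

**Proof:** Choose $R<R_2<R_1<C_{FB}$. Take $n_1$ and $E$ from Definition 3.1 for a small $\epsilon_1$. Take a large $l$ and an input process whose directed information over $l$ uses is at least $lR_1$.

Realizing this process with independent randomness gives a random rule $F$ that maps past outputs to inputs. Let $W(y|F)$ be the law of the output word under $F$ from an idle start, and let $P(y)=E\,W(y|F)$. For the output word $Y$, the variable $\imath=\log(W(Y|F)/P(Y))$ has mean equal to the directed information. Define the score

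$$\Gamma(F,y)=\log\frac{1+W(y|F)/P(y)}2,$$

reading the ratio as zero if $P(y)=0$. Then $E\,2^{\Gamma(F,y)}\le1$ for every fixed $y$.

Let each codeword consist of $J$ independent copies of $F$, each preceded by $n_1$ idle inputs. For the transmitted codeword, the score of the $i$-th segment is at least $\imath_i^+1_{E_i}-1$. Here $E_i$ is the shifted erasure event, and $\imath_i$ is computed from the output that the segment would produce from an idle start. These lower bounds form a stationary ergodic sequence.

We have $\imath\le-\log P(Y)$ and $E\big(-\log P(Y)-l\log|\mathcal Y|\big)^+\le2$. The mean of the lower bounds is therefore at least
$$lR_1-3-\epsilon_1l\log|\mathcal Y|.$$
This exceeds $(l+n_1)R_2$ when $\epsilon_1$ is small and $l$ is large.

So the total score of the true codeword exceeds $J(l+n_1)R_2$ with probability tending to one. Any other codeword does so with probability at most $2^{-J(l+n_1)R_2}$. A union bound, selection of one codebook, and padding to length $n$ complete the proof. ∎

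*Parameters.* Choose $\gamma$ with $R_A+5\gamma N<C_{FB}$. This fixes $c$. Put $\epsilon=1/(32c)$, and take $n_0\ge N+1$ and $E$ from Definition 3.1. By (4) and Lemma 5.2, for large $n$ there is a code of length $n-n_0$ with message set $\mathcal B$ and error probability at most $\epsilon$. Choose $S$ so that the probability of a misreading within $2n$ steps is at most $\epsilon$.

*The policy.* The controller runs the tracker on the symbols that it decodes, and it maintains $\zeta_{kn}=-\hat\xi_k$. Thus $x_{kn}=e_k$. Frame $k$ proceeds as follows.

1. The encoder forms a symbol from $x_{kn}$ and its reading of the vector $j_k$. It adds a fresh uniform element $\chi_k\in\mathcal B$ from the seed, and calls the sum $m_k$.
2. The encoder sends $m_k$ with the block code. After each output, the controller applies $u_t=S\,\mathrm{label}(y_t)\,\bar u$, where the labels are distinct integers. The encoder uses its readings in place of feedback.
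3. The controller decodes, subtracts $\chi_k$, and updates the tracker. It signals $j_{k+1}$ in one step, again by an integer label.
4. In the remaining $n_0-1\ge N$ steps, the controller steers $\zeta_{(k+1)n}$ to $-\hat\xi_{k+1}$. This also cancels the effect of the signals.

The channel input is idle during items 3 and 4.

*A stationary driving sequence.* In each block let $\tilde U_k$ be $e_k/r_k+U_k$ reduced modulo $2/K$ into $[-1/K,1/K)^{N_i}$. When the correct symbol is used and is not overflow, $e_k-r_k\psi_k(b_k)=r_k\tilde U_k$.

For each value of the past, the map $(U_k,\chi_k)\mapsto(\tilde U_k,m_k)$ is a bijection preserving the uniform law. Hence the pairs $(\tilde U_k,m_k)$ are i.i.d. and independent of $x_0$, $Z$ and the noise. We may therefore regard the closed loop as a time-invariant recursion driven by

$$\mathcal D_k=\big(\mathsf T^{kn}Z,\ \tilde U_k,\ m_k,\ d_{[kn,(k+1)n-1]}\big).$$

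We extend this sequence to all integers $k$. It is stationary and ergodic.

Put $g_k=\hat g_k$ if any of the following occurs, and $g_k=0$ otherwise:

- $\mathsf T^{kn}Z\notin E$;
- the block code errs on $m_k$ when run from an idle start with perfect feedback and channel noise $\mathsf T^{kn}Z$;
- there is a misreading in frame $k-1$ or frame $k$;
- $\|w_k\|>L/\beta^2$.

If $g_k=0$, then frame $k$ is good. The sequence $\{g_k\}$ is a stationary function of $\{\mathcal D_k\}$. By (5), $Eg_k\le6c\epsilon+1/16=1/4$ for large $L$.

Let $\bar V_k$ be the stationary queue of Lemma 7.1 b). Then $V_k\le\bar V_k$ for all large $k$, and $P(\bar V_k\ge1)\le1/4$.

*Coupling.* Call $k$ a *renewal* if $\bar V_k=0$, $g_k=0$ and $\mathsf T^{(k+1)n}Z\in E$. This is a stationary event of probability at least $1/2-\epsilon$. So renewals occur infinitely often in both directions of time.

Suppose that $k$ is a renewal and $V_k\le\bar V_k$. Then $j_k=0$, no block overflows, and the frame is good. Hence

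$$x_{(k+1)n}=A^nL\tilde U_k+w_k.$$

Moreover, both ends hold $j_{k+1}=0$, and the earlier inputs have no effect on later outputs. The entire future of the loop is therefore a fixed function of $\mathcal D_k,\mathcal D_{k+1},\dots$

Define $x^*_t$ by running the loop, with an idle past, from the state produced by the last renewal frame that ends by time $t$. A run started in this way satisfies $V_l\le\bar V_l$ from then on. So it agrees with the run started from any later renewal.

The process $x^*$ is a function of $\{\mathcal D_k\}$ that commutes with the shift by one frame. It is thus $n$-stationary and $n$-ergodic. The actual state equals $x^*$ after the first renewal $k\geq 0$ with $V_k\le\bar V_k$. ∎

### E. Proof of Theorem 4.1

We extract a feedback code from the given policy, and then run that code over an exact emulation of the channel with perfect feedback.

#### 1) A code from a stabilizing policy

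**Lemma 5.3.** Suppose that the system with $\theta A$ in place of $A$ is $\eta$-moment stable under a policy with feedback. Let $2^{7\gamma}<\theta$, fix $\ell\ge1$, and put $n'=n-\ell+1$. If $n$ is large, then for every $\epsilon>0$ there is a feedback code with a seed $\omega$ and the following properties.

a) The code works in frames of $n'$ channel uses. The seed labels the frames *active* or *inactive* in an i.i.d. fashion, with inactive having probability at most $\epsilon$. At the start of frame $k$ the encoder receives a message $m_k$. The messages are i.i.d., uniform on $\mathcal B$, and independent of $\omega$.

b) After $k$ frames, the decoder estimates the messages of the active frames. Let $k-D^i_k$ be the first active frame whose $i$-th component is wrong, with $D_k^i=0$ if there is none. Then, for every block $i$,

$$\sup_kE\,\beta^{\eta(\lambda_i+3)D^i_k}<\infty. \tag{9}$$

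**Proof:** Put $\tilde A=\theta A$. By (3) and Gelfand's formula, for large $n$,
$$\|\tilde A_i^{-n'}\|\le(\beta^3K_i)^{-1}.$$

Partition $\mathbb R^N$ into cubes of side $\sigma$, and replace the noise density by its infimum on each cube. For small $\sigma$ the resulting function has mass at least $1-\epsilon$. So a noise vector can be generated as follows. With that probability (active), choose a cube and then a uniform point in it. Otherwise (inactive), sample from the remaining law.

A uniform point in a cube is the sum of an independent offset and a uniform grid point $\mathrm{grid}(m)$, $m\in\mathcal B$. In block $i$, the grid has $2K_i$ points per coordinate, with spacing $\sigma/(2K_i)$.

The code simulates the stabilized system, generating $d_{kn'}$ in this way with $m=m_k$. All other randomness of the simulation, including $x_0$ and the seed of the policy, is placed in $\omega$. The simulated state has the same law as the stabilized state. It satisfies

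$$x_{kn'}=(\text{a vector known to the decoder})+\tilde A^{-1}\sum_{l<k,\ l\text{ active}}\tilde A^{(k-l)n'}\mathrm{grid}(m_l).$$

In each block, the decoder selects the message components that minimize the norm of the right side. The true and the selected expressions then differ by at most $2\|x_{kn'}\|$.

Suppose that $D=D_k^i\ge1$. In block $i$ the difference is $\tilde A_i^{Dn'-1}v$ for a vector $v$ with

$$\|v\|\ge\frac\sigma{2K_i}-\sigma\sum_{l\ge1}(\beta^3K_i)^{-l}\ge\frac\sigma{4K_i}.$$

Hence $\beta^{(\lambda_i+3)D}=(\beta^3K_i)^D\le\kappa\|x_{kn'}\|$, and (9) follows. ∎

#### 2) The return path

We use the following result of Schulman [18]. There are an integer $\Sigma$ and a causal map from sequences over $\mathcal Y$ to sequences over $\mathbb Z_\Sigma$ with this property: if two sequences first differ at time $s$, then for every $t>s$ their images differ in at least $(t-s)/2$ of the positions in $[s,t-1]$.

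Let $z_t$ be the $t$-th symbol of the image of the output sequence. The controller perturbs its planned control by a bounded multiple of $\bar u$, so that
$$\phi(Bu_t)\in S(z_t+\Sigma\mathbb Z).$$
At time $t$, the encoder estimates $y_{[0,t-1]}$ by the sequence whose image is nearest to its readings. Define

$$H_0=0,\qquad H_{t+1}=(H_t-1)^++4\cdot1\{\text{misreading at }t\}.$$

If $H_t=0$, every interval $[s,t-1]$ contains fewer than $(t-s)/4$ misreadings. The encoder's estimate of the entire output history is then correct.

#### 3) The policy

Let $\mu=\min_{q,y}W(y|q)>0$. By Theorem 3.1 the channel has positive capacity. So for some $\ell$ there is an ordinary block code of length $\ell$ with message set $\mathcal Y$ whose transition matrix $\mathbf J$ satisfies
$$\|\mathbf J^{-1}-\mathbf I\|\le\mu/4.$$
Matrix norms here are maximum absolute row sums. Fix this $\ell$. Then fix $\gamma$ and $n$, and take the code of Lemma 5.3 for an $\epsilon$ to be chosen below.

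At time $kn$, the encoder computes $\zeta_{kn}$ from its estimate of the outputs, and so obtains an estimate of $\xi_{kn}$. From this it forms a symbol $b_k$ for its own tracker. The symbol is correct if $H_{kn}=0$. In inactive frames it sets $b_k$ to overflow instead.

The message is $m_k=b_k+\chi_k$, where $\chi_k$ is a fresh uniform element of $\mathcal B$ from the seed. Thus $m_k$ is uniform and independent of $\omega$ and of everything generated earlier.

In each real frame of length $n$, the code performs its $n'$ *steps*. One of them is a *repair step*. Its position is uniform and is determined by a fresh part of the seed, independent of $\omega$. Step $j$ produces a *virtual output* $y'_j$ at the controller, as follows.

- An ordinary step takes one channel use. The encoder sends the input that the code prescribes for its estimate of the virtual history, and $y'_j$ is the channel output.
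- A repair step takes $\ell$ channel uses. The encoder draws a letter of $\mathcal Y$ from a law specified below and sends it with the block code. The decoded letter is $y'_j$.

At time $kn$, the controller applies the decoder of Lemma 5.3 to the virtual outputs and subtracts the $\chi_l$. It runs the tracker on the result, using overflow in the inactive frames. It then plans its controls as in Section V-A.

#### 4) Exact emulation

**Lemma 5.4.** For all large $S$, the laws in the repair steps can be chosen so that $(\omega,\{m_k\},\{y'_j\})$ has exactly the law that it has when the code is run over $W$ with perfect feedback.

**Proof:** Let $\tau_j$ be the real time at which step $j$ starts. Let $\mathcal V_j$ consist of $\omega$, the messages received by that time, and $y'_{[0,j-1]}$. Let $f_j(\mathcal V_j)$ be the input prescribed by the code.

Let $\nu$ be the number of misreadings in $\ell$ consecutive times, and put

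$$z=\frac4\mu,\qquad\varphi(H)=z^H1\{H\ge1\},\qquad\delta=\frac2\mu E\big[z^{4\nu}1\{\nu\ge1\}\big],\qquad\alpha=\frac{\mu^{n'}}{n'}.$$

Since $\delta\to0$ as $S\to\infty$, we may assume that $2\delta<\alpha$ and $2\delta/(\alpha-2\delta)\le\mu/4$. We prove by induction on $j$ that

$$E[\varphi(H_{\tau_j})|\mathcal V_j]\le\delta, \tag{10}$$

$$P(y'_j=y\,|\,\mathcal V_j)=W\big(y\,|\,f_j(\mathcal V_j)\big). \tag{11}$$

Inequality (10) holds for $j=0$. Together with the independence of each new message from the past, (11) proves the lemma.

*Inequality (10) implies (11) for a suitable repair law.* Fix $\omega$ and the messages. Index the rows of the matrices below by virtual histories $\mathbf y\in\mathcal Y^j$, all of which have positive probability by the induction hypothesis.

Given the true history $\mathbf y$, let $\mathbf P_0(\mathbf y,\tilde{\mathbf y})$ be the conditional probability that the encoder's estimate is $\tilde{\mathbf y}$ and step $j$ is ordinary. Define $\mathbf P_1$ in the same way for a repair step. Both matrices are determined by the policy before step $j$.

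Let row $\mathbf y$ of $\mathbf W$ be $W(\cdot|f_j)$ for the history $\mathbf y$. Let row $\tilde{\mathbf y}$ of $\mathbf G$ be the repair law that the encoder uses when its estimate is $\tilde{\mathbf y}$. The conditional laws of $y'_j$ are the rows of $\mathbf P_0\mathbf W+\mathbf P_1\mathbf G\mathbf J$. Hence (11) holds if we can take

$$\mathbf G=\big(\mathbf W+\mathbf P_1^{-1}(\mathbf I-\mathbf P_0-\mathbf P_1)\mathbf W\big)\mathbf J^{-1}. \tag{12}$$

We check that (12) defines a stochastic matrix. By (10), the encoder's estimate is wrong with conditional probability at most $\delta$. So $\|\mathbf I-\mathbf P_0-\mathbf P_1\|\le2\delta$.

At the start of the frame, step $j$ is the repair step with probability $1/n'$. On that event the earlier steps of the frame are ordinary, so each of their outputs takes any given value with conditional probability at least $\mu$. By Bayes' rule, every row sum of $\mathbf P_1$ is at least $\alpha$. At most $\delta$ of each row lies off the diagonal. Thus $\mathbf P_1$ is invertible, and $\|\mathbf P_1^{-1}\|\le1/(\alpha-2\delta)$.

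It follows that
$$\|\mathbf G-\mathbf W\|\le\frac\mu4+\frac\mu4\Big(1+\frac\mu4\Big)\le\mu,$$
so $\mathbf G$ is nonnegative. Its rows sum to one, because those of $\mathbf P_0+\mathbf P_1$, $\mathbf W$ and $\mathbf J^{-1}$ do.

*Statements (10) and (11) at step $j$ imply (10) at step $j+1$.* Let $\nu$ now count the misreadings in $[\tau_j,\tau_j+\ell-1]$. It is independent of $(\mathcal V_j,H_{\tau_j})$, and $H_{\tau_{j+1}}\le(H_{\tau_j}-1)^++4\nu$. Therefore

$$\varphi(H_{\tau_{j+1}})\le z^{4\nu-1}\varphi(H_{\tau_j})+z^{4\nu}1\{\nu\ge1\},$$

and so

$$E[\varphi(H_{\tau_{j+1}})|\mathcal V_j]\le\frac\mu4\Big(1+\frac{\mu\delta}2\Big)\delta+\frac{\mu\delta}2\le\mu\delta.$$

By (11), every value of $y'_j$ has conditional probability at least $\mu$. Conditioning also on $y'_j$ thus multiplies this bound by at most $1/\mu$. A new message is independent of the past and changes nothing. This gives (10) at step $j+1$. ∎

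#### 5) The moment bound

By Lemma 5.4, (9) holds for the controller's decoder in the real system. It remains to bound the moments of $V_k$ for the encoder's tracker.

Put $g'_k=\hat g_k$ if frame $k$ is inactive or $\|w_k\|>L/\beta^2$, and $g'_k=0$ otherwise. Let $\nu_k$ be the number of misreadings in frame $k$. By Lemma 5.1 a) and the definition of $H_t$,

$$V_{k+1}\le(V_k-1)^++g'_k+2c\,1\{H_{kn}\ge1\},\qquad H_{(k+1)n}\le(H_{kn}-1)^++4\nu_k.$$

Hence $V'_k=V_k+(2c+1)H_{kn}$ satisfies

$$V'_{k+1}\le(V'_k-1)^++g_k,\qquad g_k=g'_k+4(2c+1)\nu_k.$$

The $g_k$ are i.i.d. and independent of $V'_0$. Put $p=\eta\max_i(\lambda_i+3)$. With $n$ fixed, (5) shows that $E\beta^{pg_k}\to1$ as $\epsilon\to0$ and $L,S\to\infty$.

Choose these parameters so that $E\beta^{pg_k}<\beta^p$ and Lemma 5.4 applies. Then $\sup_kE\beta^{pV_k}<\infty$ by Lemma 7.1 a).

Finally, by Lemma 5.1 b), the controller's estimation error satisfies

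$$\|\varepsilon_k\|^\eta\le(5L)^\eta\max_i\beta^{\eta(V_k+(\lambda_i+2)D^i_k)}\le(5L)^\eta\Big(\beta^{pV_k}+\sum_i\beta^{\eta(\lambda_i+3)D^i_k}\Big).$$

The right side has bounded mean. By (6), $\sup_tE\|x_t\|^\eta<\infty$. ∎

### F. Proof of Corollary 4.1

a) The proof of Theorem 4.1 uses its hypothesis only to obtain positive capacity and the code of Lemma 5.3. Take an anytime code with rate $R>\log|a|$ and reliability $\alpha>\eta\log|a|$. Its existence implies positive capacity.

For small $\gamma$ and large $n$, (4) allows the bits of $m_k$ to be fed to this code during frame $k$, padded with fair bits. All frames are active, and
$$P(D_k\ge d)\le\kappa2^{-\alpha n'(d-1)}.$$
By (3), $\beta^{\eta(\lambda+3)}\le2^{\eta n(\log|a|+7\gamma)}$. This is less than $2^{\alpha n'}$ for small $\gamma$ and large $n$. Hence (9) holds.

b) We may assume that $|a|>1$. Let $1<a_0<|a|$. Apply Lemma 5.3 with $\ell=1$, $\theta=|a|/a_0$ and $A=a/\theta$. Each active frame then carries at least $n\log a_0$ bits, and $\sup_kE\,a_0^{\eta nD_k}<\infty$.

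Let bits arrive at a rate $R<\log a_0$, and send them in order in the active frames, padded with fair bits. Let $O_k$ be the age, in frames, of the oldest bit waiting at the start of frame $k$.

There is a $\tau>0$, independent of $\epsilon$, with the following property. For large $d$, the event $O_k\ge d$ requires that for some $d'\ge d-1$, at least $\tau d'$ of the last $d'$ frames are inactive. Thus $P(O_k\ge d)\le\kappa(2\epsilon^\tau)^d$ for small $\epsilon$.

At time $kn$, all bits older than $D_k+O_{k-D_k}$ frames are decoded correctly. For every $\tau'>0$,

$$P(D_k+O_{k-D_k}\ge d)\le P\big(D_k\ge(1-\tau')d\big)+\sum_{l\le d}P(O_{k-l}\ge\tau'd).$$

Taking $\tau'$ small, and then $\epsilon$ small, gives any reliability below $\eta\log a_0$. Now let $a_0\to|a|$. ∎

## VI. Concluding Remarks

Over an arbitrary channel with feedback, stochastic stabilizability is determined by the information backlog. For stationary channels with erasable memory, the condition reduces to $C_{FB}>R_A$, and the plant can replace the feedback link. For positive memoryless channels, the plant can replace it for every moment as well.

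The results have the following limitations.

- Our policies use a shared seed and full observation of the state. The converses allow such a seed.
- The boundary cases in Corollaries 2.1 and 4.1 are not decided.
- Theorem 4.1 shows that two thresholds are equal, but it does not evaluate them.
- Positivity is essential to Lemma 5.4, since a wrongly chosen input could otherwise produce an output that the code regards as impossible. For channels with zero entries we obtain only the thresholds of their positive degraded versions (Remark 4.1).
- The policies are not computationally efficient. Explicit tree codes have recently been constructed [23], [24], but the repair law (12) is defined over all output histories.

## VII. Appendix: Ergodic Processes and a Queueing Recursion

### A. Stationarity

A process $x$ is $n$-*stationary* if its law is invariant under $\mathsf T^n$. It is $n$-*ergodic* if every $\mathsf T^n$-invariant event has probability $0$ or $1$. It is AMS if there is a probability measure $\bar P$ such that
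$$\frac1T\sum_{t<T}P(\mathsf T^tx\in F)\to\bar P(F)$$
for every event $F$ of the sequence space [22].

Suppose that $x_t=x^*_t$ for all large $t$ almost surely, where $x^*$ is $n$-stationary and $n$-ergodic. Then $P(\mathsf T^tx\in F)-P(\mathsf T^tx^*\in F)\to0$ uniformly in $F$. So $x$ is bounded in probability and AMS, and $\bar P$ is the average of the laws of $x^*,\dots,\mathsf T^{n-1}x^*$. By Birkhoff's theorem for $\mathsf T^n$, the sample averages of every bounded measurable function converge almost surely to its mean under $\bar P$.

### B. A Queueing Recursion

The following is standard; part b) is due to Loynes [19].

**Lemma 7.1.** Let $V_k$ and $g_k$ be nonnegative integer-valued random variables with $V_{k+1}\le(V_k-1)^++g_k$.

a) Suppose that the $g_k$ are i.i.d. and independent of $V_0$. If $z>1$, $Ez^{g_0}<z$ and $Ez^{V_0}<\infty$, then $\sup_kEz^{V_k}<\infty$.

b) Suppose that $\{g_k\}$ is two-sided, stationary and ergodic, with $Eg_0<1$. Then
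$$\bar V_k=\sup_{i<k}\Big(\sum_{l=i}^{k-1}g_l-(k-1-i)\Big)$$
is finite and satisfies $\bar V_{k+1}=(\bar V_k-1)^++g_k$. Moreover, $P(\bar V_k\ge1)=Eg_0$, and almost surely $V_k\le\bar V_k$ for all large $k$.

**Proof:** By induction,

$$V_k\le\max\Big\{V_0+\sum_{l=0}^{k-1}g_l-k,\ \ \max_{0\le i<k}\Big(\sum_{l=i}^{k-1}g_l-(k-1-i)\Big)\Big\}.$$

For a), this gives
$$Ez^{V_k}\le Ez^{V_0}+z\sum_{d\ge1}(Ez^{g_0}/z)^d.$$

For b), the ergodic theorem shows that $\bar V_k$ is finite and that the first term in the maximum tends to $-\infty$. The recursion for $\bar V_k$ follows from its definition. Averaging the identity $\bar V_{k+1}-\bar V_k=g_k-1\{\bar V_k\ge1\}$ over $k$ gives $P(\bar V_k\ge1)=Eg_0$. ∎
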